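# Open induction with exponentiation: Shepherdson's theorem, computable models, and Tarski's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shepherdson showed that the models of open induction are the integer parts of real closed fields, and deduced that open induction has a computable nonstandard model. We extend both results to exponentiation. Open induction with $2^x$ is equivalent to ordinary open induction plus four axioms, and is exactly the theory of exponential integer parts of models of real exponentiation. It has a computable nonstandard model, so Tennenbaum's theorem fails for it. It is also universally conservative over ordinary open induction. These results answer questions of Kovalyov, Jeřábek and Wilkie. For binary powers $x^y$, the corresponding theory of integer parts has a computable nonstandard model if and only if the real exponential field is decidable.

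## 1. Introduction

We identify a model of arithmetic with the discretely ordered ring $M$ of which it is the nonnegative part $M^+$. Such a ring is an *integer part* of an ordered field $K\supseteq M$ if every $r\in K$ has a floor $\lfloor r\rfloor\in M$. It is a *$\mathbb Z$-ring* if it admits division with remainder by every standard positive integer.

An *exponential field* is an ordered field $K$ with an isomorphism $\exp:(K,+,<)\to(K^{>0},\cdot,<)$. Put $x^y=\exp(y\log x)$, with the usual conventions at $x=0$. An integer part is *exponential* if $M^+$ is closed under $2^x$, and is an *$x^y$-integer part* if $M^+$ is closed under $x^y$. Let $T_{\exp}=\mathrm{Th}(\mathbb R,\exp)$. Tarski's problem asks whether $T_{\exp}$ is decidable.

$\mathsf{IOpen}$ is the theory of discretely ordered semirings with induction for quantifier-free (open) formulas. The theories $\mathsf{IOpen}(2^x)$ and $\mathsf{IOpen}(x^y)$ add the indicated function, its recursion equations, and open induction in the larger language. The theories $\mathsf{LOpen}(\dots)$ use the open least number principle instead of induction. We also use the axioms

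$$2^1=2,\qquad 2^{x+y}=2^x2^y,\qquad 2^x>x, \tag{Exp}$$

$$x>0\to\exists y\,(2^y\le x<2^{y+1}). \tag{Log}$$

### Previous results

Shepherdson [S] proved that the models of $\mathsf{IOpen}$ are the integer parts of real closed fields, and built a computable nonstandard model. Such models still exist if normality is added [BO], but not for bounded existential induction [Wm]. For exponentiation, the following was known.

* Boughattas and Ressayre [BR] gave sufficient conditions on an exponential field for its integer parts to satisfy open induction in the larger languages. In particular, $x^y$-integer parts of models of $T_{\exp}$ satisfy $\mathsf{LOpen}(x^y)$.
* Kovalyov [K1] weakened these conditions. For $\mathsf{LOpen}(2^x)$ he needs the extreme value theorem for all exponential terms. He also built a noncomputable nonstandard model of $\mathsf{IOpen}(x^y)$, and characterized the models of two fragments of that theory [K1, K3].
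* Jeřábek [J] showed that $\mathsf{IOpen}+(\mathrm{Exp})+(\mathrm{Log})$ is the theory of exponential integer parts of real closed exponential fields satisfying $2^x>x$. He asked whether it is universally conservative over $\mathsf{IOpen}$.
* Kovalyov [K2] recently proved this conservativity with (Log) omitted, and left the full question open.

Kovalyov [K1, §6] asks whether $\mathsf{IOpen}(2^x)$ and $\mathsf{IOpen}(x^y)$ have computable nonstandard models, and whether his sufficient conditions are necessary. He also records Wilkie's question whether $\mathsf{IOpen}(2^x)$ is universally conservative over $\mathsf{IOpen}+(\mathrm{Exp})$.

### New results

**Theorem A.** *For a discretely ordered ring $M$ with a function $2^x:M^+\to M^+$, the following are equivalent.*

1. *$M\models\mathsf{IOpen}(2^x)$.*
2. *$M\models\mathsf{LOpen}(2^x)$.*
3. *$M$ is an integer part of a real closed field and satisfies (Exp) and (Log).*
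4. *Some elementary extension of $(M,2^x)$ is an exponential integer part of a model of $T_{\exp}$.*

Thus $\mathsf{IOpen}(2^x)$ coincides with Jeřábek's theory. For this language, the analytic hypotheses of [BR, K1] can be replaced by real closedness and $2^x>x$.

**Theorem B.** *$\mathsf{IOpen}(2^x)$ has a computable nonstandard model. This model is not an integer part of any exponential field.*

The second assertion refutes the converse proposed in [K1] for $2^x$. It also shows that the elementary extension in Theorem A cannot be omitted. In particular, exponential integer parts do not form an elementary class in the language with $2^x$, as Jeřábek conjectured (see [K1, §6]).

Let $\mathsf{IP}(x^y)$ be the first-order theory of all $x^y$-integer parts of models of $T_{\exp}$. It contains $\mathsf{LOpen}(x^y)$ by [BR].

**Theorem C.**

1. *$\mathsf{IP}(x^y)$ has a computable nonstandard model if and only if $T_{\exp}$ is decidable. In particular, the real Schanuel conjecture implies that $\mathsf{IOpen}(x^y)$ has a computable nonstandard model.*
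2. *If $\mathsf{IOpen}(x^y)$ has a computable nonstandard model, then some algorithm, given any closed term $\tau$ in $0,1,+,-,\cdot,\exp$, outputs one of the statements $\tau\ge0$, $\tau\le0$ that is true in $\mathbb R$.*

For $\mathsf{IOpen}(x^y)$ itself our answer is therefore conditional. By part 2, an unconditional construction would yield a sign algorithm for exponential constants, and we know of no unconditional proof that one exists.

**Theorem D.** *Every $\mathbb Z$-ring embeds in a model of $\mathsf{IOpen}(2^x)$. If the ring carries a function satisfying (Exp), the embedding can be chosen to preserve it. Hence $\mathsf{IOpen}(2^x)$ is universally conservative over $\mathsf{IOpen}$ and, in the language with $2^x$, over $\mathbb Z$-rings with (Exp).*

This answers the questions of Jeřábek and Wilkie positively. Finally, Section 7 shows that Theorem B is close to the Tennenbaum boundary: once the remainder function is added to the language of $\mathsf{LOpen}(2^x)$, there are no computable nonstandard models.

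## 2. Conventions and cited results

An element is *finite* if its absolute value is bounded by a standard integer. A finite element has a standard part $\operatorname{st}(a)\in\mathbb R$. We write $a\asymp b$ if $a/b$ and $b/a$ are finite. Finiteness of sets and sums is always meant in the standard sense.

Under (Exp), setting $2^{-a}=1/2^a$ gives a strictly increasing homomorphism $M\to\operatorname{Frac}(M)^{>0}$. In a $\mathbb Z$-ring,

$$2^a>a^n\qquad\text{for positive infinite }a\text{ and }n\in\mathbb N. \tag{1}$$

Indeed, for $b=\lfloor a/(n+1)\rfloor$ we have $2^a\ge(2^b)^{n+1}\ge(b+1)^{n+1}>a^n$.

Let $T_{\mathrm{res}}$ be the theory of the real field with $\exp$ restricted to $[-1,1]$. Let $T_{\mathrm{an}}$ be the theory of the real field with all restricted analytic functions. Both are o-minimal.

For a multiplicative ordered abelian group $G$, the Hahn field $\mathbb R((G))$ consists of the series with reverse well-ordered support. Monomials $g>1$ are infinite, and $\operatorname{lm}f=\max\operatorname{supp}f$ denotes the leading monomial.

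Besides Shepherdson's theorem, we use the following results.

**F1** (Wilkie [W]). A discretely ordered ring embeds in a $\mathbb Z$-ring if and only if it has a ring homomorphism to $\mathbb Z_p$ for every prime $p$. Every $\mathbb Z$-ring embeds in a model of $\mathsf{IOpen}$.

**F2** ([DMM, §2]). If $G$ is divisible, then $\mathbb R((G))$ is a model of $T_{\mathrm{an}}$, with analytic functions evaluated by Taylor expansion. A subfield containing $\mathbb R$ and closed under restricted analytic functions and roots of positive elements is an elementary substructure.

**F3** (Ressayre [R]; see also [DMM, (4.10)] and [BG, §4]). Let $K\models T_{\mathrm{res}}$, and let $\exp:(K,+,<)\to(K^{>0},\cdot,<)$ be an isomorphism extending the restricted exponential. If $\exp x>x^n$ for all positive infinite $x$ and all $n\in\mathbb N$, then $(K,\exp)\models T_{\exp}$.

**F4** (Macintyre and Wilkie [MW]). $T_{\exp}$ is axiomatized by a computable set of sentences together with its existential sentences. It is decidable if the real Schanuel conjecture holds.

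**F5** (Kovalyov [K1, Proposition 3.12 and Theorem 4.26]). Every model of $\mathsf{IOpen}(x^y)$ is an $x^y$-integer part of an exponential field satisfying $\exp x\ge1+x$.

## 3. Proof of Theorem A

The main implication is $3\Rightarrow2$. The idea is that exponents take values in $M$, so a strictly increasing exponent at least doubles its exponential at every step. Away from their roots, polynomial coefficients change much more slowly. Hence one summand of an exponential polynomial dominates at all but finitely many points. The work lies in showing that the places where dominance changes exist in $M$.

Assume condition 3, and let $M$ be an integer part of the real closed field $R$. Every $r\in R^{>0}$ has a unique $\lambda(r)\in M$ such that

$$2^{\lambda(r)}\le r<2^{\lambda(r)+1}.$$

For $r\ge1$, apply (Log) to $\lfloor r\rfloor$. For $r<1$, first multiply by a large power of $2$.

In this section an *interval* is a set $[a,b]=\{y\in M:a\le y\le b\}$ with $a,b\in M$. A set is *tame* if it is a finite union of intervals. The tame subsets of an interval $I$ form a Boolean algebra, and each nonempty one has a least element. A function $f:I\to R$ is *tame* if $\{f>0\}$ and $\{f<0\}$ are tame.

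**Lemma 3.1.** *Let $I=[a,b]$, let $s,L:I\to M$, and let $d\in\mathbb N$. Put $\delta(y)=1+\min(y-a,b-y)$. Suppose that:*

*(i) $s(z)-s(y)\ge z-y$ for $y\le z$ in $I$, and $s-m$ is tame for every $m\in M$;*

*(ii) for all $y,z\in I$,*
$$2^{|L(y)-L(z)|}\le 2\left(1+\frac{|y-z|}{\min(\delta(y),\delta(z))}\right)^d.$$

*If $\varphi=s+L$ satisfies $\varphi(a)<0\le\varphi(b)$, then $\varphi(y)<0\le\varphi(y+1)$ for some $y\in[a,b-1]$.*

*Proof.* Call a nonempty interval $[p,q]\subseteq I$ a *bracket* if $\varphi(p)<0\le\varphi(q)$. It suffices to find a bracket of finite length.

Let $b_0=\lfloor(a+b)/2\rfloor$. One of $[a,b_0]$, $[b_0,b_0+1]$, $[b_0+1,b]$ is a bracket. In the second case we are done. In the third case we replace $I,s(y),L(y)$ by $-I,\,-1-s(-y),\,-L(-y)$, which preserves the hypotheses and reflects brackets. So we may assume that there is a bracket with left endpoint $a$ on which $\delta(y)=1+y-a$.

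We now describe how to shrink a bracket $[p,q]$. Let $c$ be the least $y\in[p,q]$ with $s(y)+L(p)\ge0$, or let $c=q$ if there is none. This is well defined by (i). Then $c>p$ and $s(c-1)+L(p)<0$. Suppose that $e\in M^+$ satisfies

$$|L(y)-L(p)|\le e\qquad\text{for }p\le y\le\min(q,c+e). \tag{2}$$

Then $[\max(p,c-1-e),\ \min(q,c+e)]$ is a bracket, of length at most $2e+1$. Indeed, if $c-1-e>p$, then
$$\varphi(c-1-e)\le s(c-1)-e+L(p)+e<0.$$
If $c+e<q$, then $c<q$, and
$$\varphi(c+e)\ge s(c)+e+L(p)-e\ge0.$$

Apply this to our bracket with left endpoint $a$, and put $m=c-a$. By (ii), condition (2) holds as soon as $2(1+m+e)^d\le2^e$. If $m$ is finite, a standard $e$ works and we are done.

If $m$ is infinite, then $e=\lfloor m/4\rfloor$ works by (1). The new bracket lies between $a+m/2$ and $a+3m/2$, so $\delta\ge m/2$ on it. For $y,z$ in this bracket, (ii) gives $2^{|L(y)-L(z)|}\le2\cdot3^d$. Shrinking once more, with $e=2d+1$, gives a bracket of finite length. ∎

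Let $\mathcal F_0(I)$ consist of the polynomial functions on $I$ with coefficients in $R$. Let $\mathcal F_{h+1}(I)$ consist of the finite sums

$$f=\sum_{i=1}^n p_i\,2^{s_i},\qquad p_i\in R[y],\quad s_i\in\mathcal F_h(I),\quad s_i(I)\subseteq M. \tag{3}$$

By induction on $h$, these form an increasing sequence of $R$-algebras. Each level is preserved by restricting to subintervals and by shifting the argument.

**Lemma 3.2.** *Every $f\in\mathcal F_h(I)$ is tame.*

*Proof.* For $h=0$ this holds because $M$ is an integer part of the real closed field $R$. Assume it at level $h$ for all intervals, and let $f$ be as in (3). We may split $I$ into finitely many intervals and discard finitely many points. We always call the current piece $I=[a,b]$.

*Step 1: the exponents.* For each $s=s_i-s_j$, the difference $\Delta s(y)=s(y+1)-s(y)$ is tame by the induction hypothesis. After splitting, each $\Delta s$ has constant sign.

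If $\Delta s>0$, then $\Delta s\ge1$. For fixed $y$, the tame set $\{z\in[y,b]:s(z)-s(y)<z-y\}$ then has no least element, so it is empty. Thus $s$ satisfies condition (i) of Lemma 3.1.

If $\Delta s=0$, the same argument shows that $s$ is constant, and we merge the two summands. We also delete summands with $p_i=0$. If none remain, we are done. Otherwise we have arranged that, for $i\ne j$, one of $\pm(s_i-s_j)$ satisfies (i).

*Step 2: the coefficients.* Let $d\in\mathbb N$ bound all $\deg p_i+\deg p_j$. Choose a standard integer $D\ge1$ with $(1+1/D)^{2d}\le2$. Then

$$(1+m/D)^{2d}\le2^m\qquad(m\in M^+), \tag{4}$$

by Bernoulli's inequality for finite $m$ and by (1) for infinite $m$.

Factor the $p_i$ over $R(\sqrt{-1})$. Discard the finitely many points of $I$ at distance less than $D$ from the real part of a root. After splitting, every root $\alpha$ satisfies $\operatorname{Re}\alpha\le a-D$ or $\operatorname{Re}\alpha\ge b+D$. Each $p_i$ now has constant nonzero sign on $I$, and $|y-\alpha|\ge\max(D,\delta(y))$ for $y\in I$.

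Since $|z-\alpha|/|y-\alpha|\le1+|y-z|/|y-\alpha|$, the function $w=|p_i/p_j|$ satisfies

$$\frac{w(z)}{w(y)}\le\left(1+\frac{|y-z|}{\max\bigl(D,\min(\delta(y),\delta(z))\bigr)}\right)^d\qquad(y,z\in I). \tag{5}$$

*Step 3: comparing two summands.* Put $u_i=|p_i|2^{s_i}$. Suppose that $s=s_i-s_j$ satisfies (i), and let $\rho=u_i/u_j=w2^s$. For $y<z$ and $m=z-y$, inequalities (4) and (5) give

$$\bigl(\rho(z)/\rho(y)\bigr)^2\ge2^{2m}(1+m/D)^{-2d}\ge2^m.$$

So $\rho$ is strictly increasing, and only finitely many $y$ satisfy $1/n\le\rho(y)\le n$.

Fix $C\in R^{>0}$ and put $L(y)=\lambda(w(y)/C)$. Then $\rho(y)\ge C$ if and only if $s(y)+L(y)\ge0$. Also $2^{L(z)-L(y)}\le2w(z)/w(y)$, so (5) gives condition (ii). By Lemma 3.1 and the monotonicity of $\rho$, the set $\{\rho\ge C\}$ is an interval, possibly empty. The set $\{\rho>C\}$ differs from it by at most one point.

*Step 4: conclusion.* By Step 3, the sets
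$$I_i=\{y\in I:u_i(y)>n\,u_j(y)\text{ for all }j\ne i\}$$
are tame and cover all but finitely many points of $I$. On $I_i$, the function $f$ has the sign of $p_i$. Hence $f$ is tame. ∎

**Proof of Theorem A.**

$3\Rightarrow2$. A term in one variable with parameters from $M^+$ defines a member of some $\mathcal F_h([0,b])$, for every $b\in M^+$. By Lemma 3.2, every open formula defines a tame subset of $[0,b]$. This gives the least number principle.

$2\Rightarrow1$ and $4\Rightarrow3$ are immediate, the latter because condition 3 is first-order by Shepherdson's theorem.

$1\Rightarrow3$. Open induction proves (Exp). For (Log), apply induction on $y$ to $2^y\le x$, which holds at $y=0$ and fails at $y=x$. Shepherdson's theorem gives the rest.

$3\Rightarrow4$. We follow the proof of [J, Theorem 3.2] and then apply F3. By Robinson's joint consistency theorem, $(R,M,2^x)$ has an elementary extension $(R^*,M^*,2^x)$ such that $R^*$ expands to a model $(R^*,\exp_0)$ of $T_{\exp}$. Let $\exp_0(\kappa)=2$. Every element of $R^*$ has the form $a\kappa+r$ with $a\in M^*$ and $r$ finite. Put
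$$\exp(a\kappa+r)=2^a\exp_0(r).$$
Two choices of $a$ differ by a standard integer, so this is a well-defined homomorphism. It agrees with $\exp_0$ on finite elements. By (1), $\exp x>x^n$ for positive infinite $x$. Hence it is strictly increasing. It is onto the positive elements because $\lambda$ is defined on them. By F3, $(R^*,\exp)\models T_{\exp}$, and $\exp(a\log2)=2^a$ for $a\in M^*$. ∎

## 4. Effective fields of series

Let $T$ be either the theory of real closed fields or $T_{\mathrm{res}}$. Definability and types in this section refer to the language of $T$. All groups are divisible ordered abelian groups.

Let $K(G)$ be the definable closure of $G$ in $\mathbb R((G))$. By o-minimality it is an elementary substructure. By F2, for $H\subseteq G$ the field $K(H)$ is the same whether computed in $\mathbb R((H))$ or in $\mathbb R((G))$. Put

$$k=K(\{1\})\subseteq\mathbb R,\qquad J(G)=\{f\in K(G):\operatorname{supp}f>1\}.$$

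We will show that $\mathbb Z+J(G)$ is an integer part of $K(G)$ whose elements can be listed effectively. The first two lemmas are familiar in kind from the valuation theory of polynomially bounded o-minimal structures. We give direct proofs.

In both lemmas, $G=H\times C$, and $c>H$ for every $c\in C$ with $c>1$.

**Lemma 4.1.** *Let $H\subseteq F\preceq\mathbb R((H))$. The type of $C$ over $F$ is determined by the multiplication table of $C$, the positivity of its elements, and the conditions $c>F$ for $c>1$ in $C$.*

*Proof.* Let $\iota$ map $C$ to another realization of these conditions in an elementary extension of $F$. We show by induction on the rank that $\iota$ is elementary over $F$ on each subgroup $C'$ of finite rank.

Suppose this holds for $C'$, and extend $\iota$ to $F'=\operatorname{dcl}(F\cup C')\subseteq\mathbb R((HC'))$. Let $c\in C\setminus C'$. Every positive $f\in F'$ satisfies $c'/b<f<c'b$ for some $c'\in C'$ and $b\in F^{>0}$, as its leading term shows. If $c>c'$, then $c>f$ and $\iota(c)>\iota(f)$. If $c<c'$, then $c<f$ and $\iota(c)<\iota(f)$.

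So $c$ and $\iota(c)$ realize corresponding cuts, and hence corresponding types by o-minimality. The rational powers of $c$ are definable from $c$, which completes the induction. ∎

Take $H=\{1\}$ and $F=k$. Since $k$ is archimedean and pointwise definable, the following theory, with constants for the elements of $G$, is complete:

$$T\ +\ \text{the multiplication table of }G\ +\ \{g>0:g\in G\}\ +\ \{g>n:g\in G^{>1},\ n\in\mathbb N\}. \tag{6}$$

**Lemma 4.2.** *Suppose also that $C$ is nontrivial, archimedean and of finite rank. Every $f\in K(G)$ is a finite sum*
$$f=\sum_i a_ig_i+a+\varepsilon,\qquad a_i,a\in K(H),\quad g_i\in C^{>1},\quad\operatorname{supp}\varepsilon<H.$$

*Proof.* Write $\mathbb R((G))=F((C))$ with $F=\mathbb R((H))$. Let $\Lambda$ be the subring of series with only finitely many $C$-monomials above any given element of $C$.

Inverses, roots and restricted analytic functions are computed by substituting series with $C$-support below $1$ into power series over $F$, after factoring out a leading term where necessary. Since $C$ is archimedean, these operations preserve $\Lambda$. By F2, $K(G)\subseteq\Lambda$.

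It therefore suffices to show that the leading $F$-coefficient $r$ of every nonzero $f\in K(G)$ lies in $K(H)$. The lemma then follows by subtracting finitely many leading terms. Dividing by a monomial, we may assume that $f-r$ has $C$-support below $1$.

Let $c_1,\dots,c_s>1$ be a $\mathbb Q$-basis of $C$, and write $f=\psi(\bar c)$ with $\psi$ definable over $K(H)$. Since $C$ is archimedean, for some $n\ge1$ we have

$$|\psi(\bar c)-r|^n\,c_1<1. \tag{7}$$

By Lemma 4.1 and compactness, (7) follows over $F$ from $c_1,\dots,c_s>0$ and finitely many conditions $\bar c^{\,v}>b$. Here $v\in\mathbb Z^s$, $\bar c^{\,v}>1$ in $C$, and $b\in F$.

Embed $C$ in $(\mathbb R,+,<)$. Approximate the images of the $c_i$ by positive rationals $q_i$ so closely that $v\cdot\bar q>0$ for these finitely many $v$. For all sufficiently large $u\in F$, the tuple $(u^{q_1},\dots,u^{q_s})$ satisfies the conditions, and hence satisfies (7). Therefore, in $F$,
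$$r=\lim_{u\to+\infty}\psi(u^{q_1},\dots,u^{q_s}).$$
This defines $r$ over $K(H)$, so $r\in K(H)$. ∎

For $g>1$, write $h\prec g$ if $h^n<g$ for all $n\in\mathbb Z$. Let $G_{\prec g}$ be the convex subgroup of all such $h$.

**Lemma 4.3.** *For any $G$, the set $J(G)$ consists of the finite sums of elements $ag$ with $g>1$ and $a\in K(G_{\prec g})$. Every $f\in K(G)$ is uniquely $j+r+\varepsilon$ with $j\in J(G)$, $r\in k$ and $\varepsilon$ infinitesimal. Consequently $\mathbb Z+J(G)$ is an integer part of $K(G)$.*

*Proof.* Let $J'$ be the set of these finite sums. We have $J'\subseteq J(G)$ because $K(G_{\prec g})\subseteq\mathbb R((G_{\prec g}))$.

We show that every $f$ has a decomposition with $j\in J'$. Since $f$ is definable from finitely many monomials, we may assume that $G$ has finite rank, and induct on the rank. Rank zero is trivial. Otherwise let $H$ be the largest proper convex subgroup and let $C$ be a complement. Apply Lemma 4.2, noting that $H\subseteq G_{\prec g_i}$, and then apply the induction hypothesis to $a$.

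Comparing supports gives uniqueness, and hence $J(G)=J'$. The ring $\mathbb Z+J(G)$ is discrete because nonzero elements of $J(G)$ are infinite. The floor of $f$ is $j+\lfloor r\rfloor$ or $j+\lfloor r\rfloor-1$. ∎

A *presentation* of a countable structure is a surjection from $\mathbb N$ under which the operations are computable and $=$ and $<$ are decidable. An infinite structure with a presentation has a computable copy. A computably enumerable (c.e.) substructure inherits a presentation. Call a group *effective* if it has a presentation in which $\prec$ is also decidable.

**Lemma 4.4.** *Suppose that $T$ is decidable and $G$ is effective. Then $K(G)$ has a presentation with decidable elementary diagram in which the inclusion of $G$ is computable and $J(G)$ is c.e. The additive group $J(G)$ is effective. All of this is uniform in $G$.*

*Proof.* The theory (6) is complete and c.e., hence decidable. Name the elements of $K(G)$ by formulas over $G$ that have exactly one solution. This gives the presentation.

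Lemma 4.3 enumerates $J(G)$, since $K(G_{\prec g})$ consists of the elements that have a name with parameters in $G_{\prec g}$.

For $f\ne0$, compute $\operatorname{lm}f$ by searching for $g\in G$ and a standard $n\ge1$ with $g/n<|f|<ng$. For $j>0$ and $j'\ne0$ in $J(G)$, we have $n|j'|<j$ for all $n$ exactly when $\operatorname{lm}j'<\operatorname{lm}j$. So $J(G)$ is effective. ∎

We now carry out the exponential extension procedure for series fields (see [Ku]) inside the fields $K(G)$.

**Proposition 4.5.** *There are a nontrivial group $G$ and an isomorphism of ordered groups $E:J(G)\to G$ such that*

$$\operatorname{lm}j\prec E(j)\qquad\text{for all }j>0\text{ in }J(G). \tag{8}$$

*If $T$ is decidable, then $K(G)$ has a presentation in which $J(G)$ is c.e. and $E$ is computable.*

*Proof.* We construct groups $G_0\subseteq G_1\subseteq\cdots$ and compatible embeddings of ordered groups $l_n:G_n\to J(G_n)$, with $\operatorname{lm}l_n(g)\prec g$ for $g>1$.

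Let $G_0$ consist of the finite products $\prod_i x_i^{q_i}$ with $q_i\in\mathbb Q$, ordered so that $x_i>1$ and $x_{i+1}\prec x_i$ for all $i\in\mathbb N$. Put
$$l_0\Bigl(\prod_i x_i^{q_i}\Bigr)=\sum_i q_ix_{i+1}.$$

Given $G_n$ and $l_n$, let $G_{n+1}$ be a multiplicative copy of $J(G_n)$, with canonical isomorphism $l_{n+1}:G_{n+1}\to J(G_n)$. Identify $g\in G_n$ with $l_{n+1}^{-1}(l_n(g))$. Then $J(G_n)\subseteq J(G_{n+1})$, and $l_{n+1}$ extends $l_n$.

To check the growth condition, let $g>1$ in $G_{n+1}$ and put $h=\operatorname{lm}l_{n+1}(g)\in G_n^{>1}$. Since $\operatorname{lm}l_n(h)<h$, we have $m\,l_n(h)<l_{n+1}(g)$ for all $m\in\mathbb Z$. Thus $h\prec g$.

Let $G=\bigcup_nG_n$. Then $K(G)=\bigcup_nK(G_n)$ and $J(G)=\bigcup_nJ(G_n)$. So $\bigcup_n l_n$ is an isomorphism $G\to J(G)$. Let $E$ be its inverse.

If $T$ is decidable, Lemma 4.4 makes all stages uniformly effective. The inclusion $K(G_n)\to K(G_{n+1})$ is computed by replacing the parameters in a name. The union therefore has the required presentation. ∎

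## 5. Computable models

Take $G$ and $E$ from Proposition 4.5, and write $K=K(G)$, $J=J(G)$ and $M=\mathbb Z+J$. By Lemma 4.3, $M$ is a nonstandard integer part of $K$.

### Proof of Theorem B

Let $T$ be the theory of real closed fields, which is decidable. Then $k$ is the field of real algebraic numbers. Define

$$2^{j+n}=2^nE(j)\qquad(j\in J,\ n\in\mathbb Z).$$

If $j+n\ge0$, then either $j=0$ and $n\ge0$, or $j>0$ and $2^nE(j)\in J$. So $M^+$ is closed under this function. The equations in (Exp) are clear, and $2^x>x$ follows from (8).

For positive $a\in M$, choose $n\in\mathbb Z$ with $2^n\le a/\operatorname{lm}a<2^{n+1}$. Then $y=E^{-1}(\operatorname{lm}a)+n$ satisfies $2^y\le a<2^{y+1}$, and $y\ge0$ since $a\ge1$. So (Log) holds. By Theorem A, $M\models\mathsf{IOpen}(2^x)$.

The ring $M$ is c.e. in $K$. The decomposition $j+n$ of an element can be found by search, so $2^x$ is computable. Hence the model has a computable copy.

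Suppose that $M$ were an integer part of an exponential field $F$. For $z\in F$ and positive infinite $N\in M$, the fraction $\lfloor Nz\rfloor/N$ is infinitely close to $z$ and belongs to $\operatorname{Frac}(M)\subseteq K$. By Lemma 4.3, every finite element of $F$ therefore has an algebraic standard part.

But $\sqrt2=(\sqrt2x_0)/x_0$ lies in $\operatorname{Frac}(M)$. By monotonicity, the element $2^{\sqrt2}$ of $F$ has the real number $2^{\sqrt2}$ as its standard part. That number is transcendental by the Gelfond–Schneider theorem, a contradiction. ∎

### Proof of Theorem C: constructing the model

Suppose that $T_{\exp}$ is decidable, and let $T=T_{\mathrm{res}}$, which is then also decidable.

The rule $\exp u=\exp(u/n)^n$ extends the restricted exponential to an isomorphism from the finite elements of $K$ onto the positive elements $\asymp1$. For $j\in J$ and finite $u\in K$, put
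$$\exp(j+u)=E(j)\exp u.$$
By Lemma 4.3 and Proposition 4.5, this is an isomorphism $(K,+,<)\to(K^{>0},\cdot,<)$. By (8) and F3, $(K,\exp)\models T_{\exp}$.

To compute $\exp f$, search for $j\in J$ and $n\in\mathbb N$ with $|f-j|<n$. The inverse $\log$ is then computable by search, and so $x^y$ is computable.

It remains to show that $a^b\in M$ for $a,b\in M^+$. (For logarithmic-exponential series the analogous fact is proved in [K1, §5].) We may assume that $a\ge2$ and that $b$ is infinite.

Let $H$ be the convex subgroup of $G$ generated by $\operatorname{lm}a$ and $\operatorname{lm}b$. Put $K_H=K\cap\mathbb R((H))$. By F2, this field is closed under $T$-definable functions. It contains $a$ and $b$, whose supports lie between $1$ and their leading monomials.

Write $a=gu$ with $g=\operatorname{lm}a$. By (8), $\log g=E^{-1}(g)$ has its support between $1$ and $g$. Since $u\asymp1$, the element $\log u$ is $T$-definable from $u$. Thus $b\log a\in K_H$.

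Write $b\log a=j+v$ with $j\in J$ and $v$ finite. The supports of $j$ and $v$ are contained in that of $b\log a$, so $j,v\in K_H$. Hence
$$a^b=E(j)\exp v,\qquad \exp v\in K_H,\quad \exp v\asymp1.$$
For all $n\in\mathbb N$ we have $a^b>a^n$ and $a^b\ge2^b>b^n$. It follows that $E(j)>H$. So $\operatorname{supp}(a^b)\subseteq E(j)H$ lies above $1$, and $a^b\in J$.

Thus $M$ is an $x^y$-integer part of a model of $T_{\exp}$ and has a computable copy. The assertion about Schanuel's conjecture follows from F4.

### Proof of Theorem C: extracting algorithms

Now let $M$ be any computable nonstandard model of $\mathsf{IOpen}(x^y)$. Fix a positive infinite $N\in M$. For $q\in\operatorname{Frac}(M)$ and $m\in M$ with $m>|q|$, put
$$e_m(q)=(1+q/m)^m\in\operatorname{Frac}(M).$$
This is computable, by raising a positive numerator and denominator to the power $m$. We claim that

$$\operatorname{st}e_m(q)=e^{\operatorname{st}q}\qquad\text{for finite }q\text{ and infinite }m. \tag{9}$$

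Work in the exponential field given by F5. There $t/(1+t)\le\log(1+t)\le t$ for $t>-1$, so $u=m\log(1+q/m)$ is infinitely close to $q$. Also $(1+u/n)^n\le\exp u\le(1-u/n)^{-n}$ for all large standard $n$. Taking standard parts and letting $n\to\infty$ proves (9).

For part 2, replace each $\exp$ in $\tau$ by $e_N$ and evaluate in $\operatorname{Frac}(M)$. By (9) and induction on $\tau$, the standard part of the result is the real value of $\tau$. Output $\tau\ge0$ if the result is nonnegative, and $\tau\le0$ otherwise.

For the remaining direction of part 1, assume that $M\models\mathsf{IP}(x^y)$. Every existential sentence about $(\mathbb R,\exp)$ can be put effectively in the form
$$\exists\bar x\ P(\bar x,e^{\bar x})=0,$$
where $P$ is a polynomial over $\mathbb Z$. We claim that this sentence is true if and only if, for some standard $n$,

$$\exists m\in M\ \exists\bar q\in\operatorname{Frac}(M):\quad m>N+n,\quad \max_i|q_i|\le n,\quad |P(\bar q,e_m(\bar q))|<1/N. \tag{10}$$

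If (10) holds, then $\operatorname{st}\bar q$ is a real solution, by (9).

Conversely, suppose that there is a real solution with all $|x_i|<n$. Then every model $K'$ of $T_{\exp}$ has such a solution. If $M'$ is an $x^y$-integer part of $K'$, then $M'$ is cofinal in $K'$ and $\operatorname{Frac}(M')$ is dense in it. In $K'$, the function $\exp$ is continuous and $(1+q/m)^m\to\exp q$ as $m\to+\infty$. So $M'$ satisfies the first-order sentence stating that (10) holds for every $N>0$. That sentence belongs to $\mathsf{IP}(x^y)$ and hence holds in $M$. This proves the claim.

Witnesses for (10) can be searched for in $M$. Thus the existential part of $T_{\exp}$ is c.e. By F4, the complete theory $T_{\exp}$ has a c.e. axiomatization, so it is decidable. ∎

## 6. Proof of Theorem D

A *stage* is a triple $(A,D,E)$ such that:

* $A$ is a countable $\mathbb Z$-ring;
* $D$ is a pure additive subgroup of $A$ containing $1$;
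* $E:D\to\operatorname{Frac}(A)^{>0}$ is a homomorphism with $E(1)=2$, and $d<E(d)\in A$ for all $d\in D^+$.

The group $D$ admits division with remainder by standard integers. It therefore stays pure in every discretely ordered ring extending $A$.

Put $V=\mathbb QD$, and extend $E$ to $V$ with values in the real closure of $\operatorname{Frac}(A)$. Every element of $V$ is at finite distance from $D$. As in (1),

$$E(w)>w^n\qquad\text{for positive infinite }w\in V\text{ and }n\in\mathbb N. \tag{11}$$

If $a\in A\setminus D$, then $a-v$ is infinite for every $v\in V$. Otherwise it would be rational, giving $a\in V\cap A=D$.

Let $\Omega$ be a real closed field containing $A$ and $\mathbb R$. Call $u\in\Omega^{>0}$ *suitable for $a$* if, for all $v\in V$ and $n\in\mathbb N$,

$$v<a\ \Rightarrow\ u/E(v)>(a-v)^n,\qquad\qquad v>a\ \Rightarrow\ E(v)/u>(v-a)^n. \tag{12}$$

These conditions come from the back-and-forth argument in [J, §3], which works inside a ring that already has enough powers of $2$. We must instead adjoin new powers while keeping the ring discrete. We do so by multiplying $u$ by a generic real number.

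**Lemma 6.1.** *If $a\in A\setminus D$ and $u$ is suitable for $a$, then $(A,D,E)$ extends to a stage $(A',D',E')$ with $a\in D'$. If $u\in A$, we can also arrange that $E'(a)\asymp u$.*

*Proof.* Let $F$ be the real closure of $\operatorname{Frac}(A)(u)$ in $\Omega$. The standard parts of its finite elements form a countable field $F_0\subseteq\mathbb R$. Choose a real $\tau>0$ transcendental over $F_0$. Put
$$D'=A\cap(V\oplus\mathbb Qa),\qquad E'(v+qa)=E(v)(\tau u)^q.$$
If $d=v+qa>0$ and $q\ne0$, then (12), applied to $-v/q$, shows that $E'(d)$ exceeds every standard power of the infinite element $d$.

Let $B\subseteq\Omega$ be the ring generated over $A$ by the $E'(d)$ with $d\in D'^+$. By F1, it suffices to show that $B$ is discretely ordered and has a homomorphism to each $\mathbb Z_p$. Any countable $\mathbb Z$-ring $A'\supseteq B$ then gives the required stage.

*Discreteness.* Let $B_q$ be the $A$-module generated by the $E'(d)$ with $d\in D'^+\cap(V+qa)$. Then $B=\sum_qB_q$, $B_0=A$ and $B_q\subseteq\tau^qF$.

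If $d\le d'$ are two such exponents for the same $q$, then $d'-d\in D^+$, so $E'(d')\in A\,E'(d)$. Hence every nonzero element of $B_q$ has the form $bE'(d)$ with $b\in A\setminus\{0\}$. For $q\ne0$ such an element is infinite.

The powers $\tau^q$, for $q\in\mathbb Q$, are linearly independent over $F_0$. Consider a finite sum $\sum_q\tau^qf_q$ with $f_q\in F$ not all zero. Dividing by the largest $|f_q|$ and taking standard parts gives
$$\sum_q\tau^qf_q\asymp\max_q|f_q|.$$
So $B=\bigoplus_qB_q$, and every finite element of $B$ lies in $A$. Thus $B$ is discretely ordered.

*Homomorphisms to $\mathbb Z_p$.* Let $\phi:A\to\mathbb Z_p$ be a ring homomorphism. Then $\chi=\phi\circ E$ is a monoid homomorphism $(D^+,+)\to(\mathbb Z_p,\cdot)$. We first extend it to $D'^+$.

The set $U=\{d\in D:\chi(|d|)\ne0\}$ is a convex subgroup of $D$ containing $1$. Let $U'$ be its convex hull in $D'$. It suffices to extend $\chi$ from $U^+$ to $U'^+$, since we can then assign the value $0$ to all elements above $U'$.

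If $p=2$ and $d$ is positive infinite, then $E(d)$ is divisible by every standard power of $2$, so $\chi(d)=0$. Thus $U=U'=\mathbb Z$, and there is nothing to extend.

Let $p$ be odd and $d\in U^+$. For each standard $n\ge1$, write $d=nd_1+r$ with $d_1\in U^+$ and $0\le r<n$. Then $\chi(d)=\chi(d_1)^n2^r$. So the $p$-adic valuation of $\chi(d)$ is divisible by every $n$, and $\chi$ takes unit values on $U^+$. Taking $n=(p-1)p^i$ now gives
$$\chi(d)=\lim_{i\to\infty}2^{\,d\bmod(p-1)p^i}\qquad\text{in }\mathbb Z_p.$$
The right side defines a homomorphism $(A,+)\to\mathbb Z_p^\times$. Its restriction to $U'^+$ is the required extension.

Let $\chi':D'^+\to\mathbb Z_p$ be the resulting monoid homomorphism. On each $B_q$, define
$$bE'(d)\longmapsto\phi(b)\chi'(d).$$
This is well defined: if $bE'(d)=b'E'(d')$ with $d\le d'$ in $V+qa$, then $b=b'E(d'-d)$, so the two values agree. These maps are additive and respect products. Since the sum of the $B_q$ is direct, they combine to a ring homomorphism $B\to\mathbb Z_p$. ∎

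**Lemma 6.2.** *Let $(A,D,E)$ be a stage.*

*(a) For every $a\in A$, some extension has $a\in D'$.*

*(b) For every positive $u\in A$, some extension has $E'(d)\asymp u$ for some $d\in D'$.*

*Proof.* We use the fact that (12) is invariant under $(a,v,u)\mapsto(-a,-v,1/u)$.

(a) Assume $a\notin D$. By compactness and Lemma 6.1, it suffices to satisfy (12) for finitely many $v$ and one $n$. Among these $v$, let $v_0$ be nearest to $a$. By symmetry, assume that $t=a-v_0>0$. This element is infinite. Put $u=t^{n+1}E(v_0)$.

If $v<a$, then $w=v_0-v\ge0$, and
$$u/E(v)=t^{n+1}E(w)>(t+w)^n.$$
This is clear if $w\le t$, and follows from (11) if $w>t$.

If $v>a$, then $w=v-v_0>t$, and (11) gives $E(v)/u=E(w)/t^{n+1}>w^n\ge(v-a)^n$.

(b) Assume that no $d\in D$ has $E(d)\asymp u$. Then no element of $V$ has this property either. We look for an element $a$ that satisfies (12) and $|a-v|>n$ for all $v\in V$ and $n\in\mathbb N$.

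Consider finitely many $v$ and one $n\ge1$. Choose $v_0$ among them to minimize
$$t=\max\bigl(u/E(v_0),\,E(v_0)/u\bigr).$$
This element is infinite. By symmetry, assume that $u=tE(v_0)$. Choose $a\in A$ with $n<a-v_0\le n+1$.

If $v\le v_0$, put $w=v_0-v$. Then $a-v>n$, and
$$u/E(v)=tE(w)>(w+n+1)^n\ge(a-v)^n.$$
For finite $w$ this holds because $t$ is infinite. For infinite $w$ it follows from (11).

If $v>v_0$, put $w=v-v_0$. Since $u/E(v)<t$, minimality gives $E(v)/u\ge t$. So $E(w)\ge t^2$ and $w$ is infinite. Hence $v-a>n$, and by (11)
$$E(v)/u=E(w)/t\ge E(w/2)>w^n>(v-a)^n.$$

By compactness, the required $a$ exists in a countable elementary extension $A_1$ of the ordered ring $A$. Then $(A_1,D,E)$ is a stage, $a\notin D$, and $u$ is suitable for $a$. Apply Lemma 6.1. ∎

**Proof of Theorem D.** By compactness we may assume that the given $\mathbb Z$-ring $A$ is countable. Start with $D=\mathbb Z$, or with $D=A$ if a function satisfying (Exp) is given.

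Build an $\omega$-chain of stages in which both parts of Lemma 6.2 are eventually applied to every eligible element. At infinitely many steps, use F1 to enlarge the ring to a countable model of $\mathsf{IOpen}$, keeping $D$ and $E$.

The union satisfies $\mathsf{IOpen}$, because that theory is $\forall\exists$-axiomatized. Its function $E$ is total and satisfies (Exp). It also satisfies (Log): given $E(d)\asymp u$, adjust $d$ by a standard integer. By Theorem A, the union is a model of $\mathsf{IOpen}(2^x)$.

Conservativity follows because universal sentences pass to substructures. ∎

## 7. Adding the remainder function

Let $\mathsf{LOpen}(2^x,\mathrm{mod})$ add the function $x\bmod y$, its defining axiom (with $x\bmod0=x$), and the least number principle for open formulas of the larger language.

**Proposition 7.1.** *$\mathsf{LOpen}(2^x,\mathrm{mod})$ has no computable nonstandard model.*

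*Proof.* Every Kalmár elementary function on $\mathbb N$ is given by a term in this language [Ma, PSS]. Let $X,Y$ be disjoint, computably inseparable c.e. sets of primes. Let $f(y)$ be the product of the primes $p\le y$ enumerated into $X$ within $y$ steps, and define $g(y)$ likewise for $Y$. These functions are elementary and have coprime values, so there are elementary functions $u,v$ with $uf=vg+1$.

Represent all four functions by terms. The formula
$$\theta(y):\qquad f(y)\mid f(y+1)\ \wedge\ g(y)\mid g(y+1)\ \wedge\ u(y)f(y)=v(y)g(y)+1$$
is open and holds for all standard $y$. In a nonstandard model, the least number principle gives an infinite $b$ such that $\theta(y)$ holds for all $y\le b$.

If $p\in X$, then $p\mid f(y_0)$ for some standard $y_0$. There is no least $y\in[y_0,b]$ with $p\nmid f(y)$, so $p\mid f(b)$. If $p\in Y$, then in the same way $p\mid g(b)$, and so $p\nmid f(b)$.

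Thus $\{p:p\mid f(b)\}$ separates $X$ from $Y$. In a computable model this set would be computable, a contradiction. ∎
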